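\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\C}{\mathbb{C}}
\newcommand{\IH}{I\! H}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\la}{\lambda}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\FSop}{\operatorname{FS^{op}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\spacing{1.2}
\noindent{\Large\bf Schubert varieties, {\boldmath$\FSop$}-modules, and Kazhdan-Lusztig\\ coefficients of braid matroids}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
Proudfoot and Young organized the $i^\text{th}$ Kazhdan-Lusztig coefficients of all braid matroids into an $\FSop$-module, proved that it has a filtration with $2i$-small associated graded, and computed its rate of growth. We give a short proof of their theorem by embedding this module in the intersection homology of the Schubert varieties of the braid arrangements, which we show is generated in degrees at most $2i$. The proof also shows that no filtration is needed, which they had left open.
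\end{quote} }

\section{Introduction}
The coefficient of $t^i$ in the Kazhdan-Lusztig polynomial of the braid matroid on $n$ vertices is the dimension of $D_i(n) := \IH^{2i}(X_n)$, where $X_n$ is the reciprocal plane of the braid arrangement \cite{EPW}. Proudfoot and Young made these spaces into a module $D_i$ over the category $\FS$ of finite sets and surjections. Their main theorem \cite[Theorem 6.1]{PY} says that, for $i\geq 1$, the dual module $D_i^*$ has a filtration whose associated graded is $2i$-small (a subquotient of a module finitely generated in degrees $\leq 2i$), and that
$$\lim_{n\to\infty}\frac{\dim D_i(n)}{(2i)^n} = \frac{\dim D_{i-1}(2i)}{(2i)!}.$$
Their proof constructs a spectral sequence from a stratification of $X_n$, isolates one weight, proves that the result is functorial, and bounds its first page using the homology of configuration spaces. The same method has been applied to other graphs \cite{PR1,PR2} and in type B \cite{typeB}. Tosteson \cite{Tos} has drawn further consequences for the characters of $D_i(n)$. Ferroni and Larson \cite{FL} have given a combinatorial interpretation of the dimensions, which does not involve the module structure.

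We work instead with the Schubert variety $Y_n$, a compactification of $X_n$ that is paved by affine spaces. A surjection $[n]\to[m]$ induces an embedding $Y_m\to Y_n$, so the spaces $Z_i(n) := \IH^{2i}(Y_n)$ form an $\FS$-module. The long exact sequence obtained by attaching one cell at a time then yields three facts (Theorem \ref{restrict}):
\begin{itemize}
\item The restriction map $Z_i(n)\to D_i(n)$ is surjective.
\item A nonzero class in $Z_i(n)$ is nonzero on some embedded $Y_m$ with $m\leq 2i$.
\item The dimension of $Z_i(n)$ can be written in two ways in terms of Kazhdan-Lusztig coefficients.
\end{itemize}
The first two say that $D_i^*$ is a submodule of a module generated in degrees $\leq 2i$, and the third gives the limit. We need no spectral sequence, weight filtration, or cohomology of configuration spaces, and we use no result of \cite{PY}. The conclusion is also stronger: $D_i^*$ is itself $2i$-small. This was claimed in the published version of \cite{PY}, and is withdrawn and left open in a footnote to Theorem 6.1 of the corrected version.

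Several ingredients are due to others. The variety $Y_n$ comes from \cite{AB}. Its cells and their normal slices are described in \cite[Section 7]{PXY} and \cite[Section 3]{PY}. The third fact above is the palindromicity of the $Z$-polynomial of Proudfoot, Xu, and Young \cite[Corollary 2.5 and Theorem 7.2]{PXY}, who also noted which of its terms vanish. Splitting a long exact sequence by parity is a standard device (see \cite{JMW}). For arbitrary matroids, the resulting filtrations and the description of the stalk as a quotient have algebraic counterparts in the work of Braden, Huh, Matherne, Proudfoot, and Wang \cite{SHT,parity}. Our contribution is to read the second fact as a bound on the generators of $Z_i^*$, and to deduce the theorem from it.

\section{Kazhdan-Lusztig polynomials and Schubert varieties}\label{sec:kl}
Let $\cI$ be a finite set, and let $V\subset\C^\cI$ be a linear subspace of dimension $d$ that lies in no coordinate hyperplane. The {\bf Schubert variety} $Y = Y(V)$ is the closure of $V$ in $(\C P^1)^\cI$. The {\bf reciprocal plane} $X = X(V)$ is the open subset of $Y$ on which no coordinate is zero. It contains the point $\infty$, all of whose coordinates are infinite. The group $V$ acts on $Y$ by translation, with $\infty$ plus any number equal to $\infty$ in each coordinate.

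Intersection cohomology is taken with complex coefficients, and the complex $IC_Y$ is normalized to be the constant sheaf in degree zero on the smooth locus. For an open set $U\subset Y$, we write $\IH^*(Y,U)$ for the hypercohomology of $IC_Y$ with supports in $Y\smallsetminus U$. Put $c_i(V) := \dim \IH^{2i}(X(V))$. The following result is the starting point both here and in \cite{PY}; see \cite[Proposition 3.9 and Theorem 3.10]{EPW} or \cite[Theorem 7.1]{PXY}.

\begin{theorem}\label{epw}
The intersection cohomology of $X(V)$ vanishes in odd degree, and $\sum_i c_i(V)t^i$ is the Kazhdan-Lusztig polynomial of the matroid of $V$. In particular $c_0(V)=1$, and if $d>0$, then $c_i(V)=0$ unless $0\leq 2i<d$.
\end{theorem}

We also use four general properties of intersection cohomology, for which we refer to \cite{GM} and, for (a), to \cite[Corollary 1]{Springer}.
\begin{itemize}
\item[(a)] Scaling contracts $X$ to $\infty$, so taking germs identifies $\IH^*(X)$ with the cohomology of the stalk of $IC_Y$ at $\infty$.
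\item[(b)] Since $Y$ is projective, $\IH^k(Y)$ is dual to $\IH^{2d-k}(Y)$. Verdier duality exchanges the costalk and the stalk at $\infty$, so by (a) the map $\IH^k(Y,Y\smallsetminus\infty)\to \IH^k(Y)$ is dual to the restriction map $\IH^{2d-k}(Y)\to\IH^{2d-k}(X)$.
\item[(c)] Since the group $V$ is connected, it acts trivially on $\IH^*(Y)$.
\item[(d)] Let $W$ be a vector space and $T$ an irreducible variety. The restriction of $IC_{W\times T}$ to $\{0\}\times T$ is isomorphic to $IC_T$, and this gives $\IH^*(W\times T, W\times U)\cong \IH^*(T,U)$ for every open $U\subset T$.
\end{itemize}
The only endomorphisms of $IC_T$ are scalars. Thus, whenever a map of irreducible varieties pulls one $IC$ complex back to the other, there is a unique such isomorphism that respects the class $1\in\IH^0$. We always use this one, and so pullbacks along such maps are compatible with composition.

\section{Restriction to flats}\label{sec:flats}
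For $F\subset\cI$, let $V^F := \{v\in V\mid v_e=0 \text{ for all } e\in F\}$. We call $F$ a {\bf flat} if no coordinate outside of $F$ vanishes identically on $V^F$. Its {\bf corank} is $\crk F := \dim V^F$, and its {\bf rank} is $\rk F := d-\crk F$. Regarding $V^F$ as a subspace of $\C^{\cI\smallsetminus F}$, we obtain varieties $X^F := X(V^F)$ and $Y^F := Y(V^F)$. We identify $Y^F$ with the closure of $V^F$ in $Y$. Its point at infinity becomes the point $p_F\in Y$ whose coordinates are $0$ on $F$ and $\infty$ elsewhere. Let
$$N_F := \{y\in Y\mid y_e\neq\infty\text{ for all } e\in F\},\qquad
C_F := \{y\in N_F\mid y_e=\infty\text{ for all } e\notin F\}.$$

\begin{lemma}\label{product}
As $F$ ranges over the flats, the sets $C_F$ partition $Y$. If $W$ is a linear complement to $V^F$ in $V$, then addition is an isomorphism from $W\times Y^F$ to the open set $N_F$, and it takes $W\times\{p_F\}$ onto $C_F$.
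\end{lemma}

\begin{proof}
Given $y\in Y$, let $F$ index its finite coordinates. A coordinate that vanishes on $V^F$ is, on $V$, a linear combination of the coordinates in $F$. It therefore stays finite as we approach $y$, and so belongs to $F$. Thus $F$ is a flat and $y\in C_F$.

Now let $F$ be any flat. The projection to $\C^F$ takes $W$ isomorphically onto the image of $V$. This is also the image of $N_F$, because $V$ is dense in $N_F$. Hence each $y\in N_F$ has the same $F$-coordinates as a unique $w(y)\in W$. The morphism $y\mapsto y-w(y)$ takes $V$ to $V^F$, and so takes $N_F$ to $Y^F$. Then $y\mapsto (w(y),\, y-w(y))$ is inverse to addition. The last claim holds because translation does not change which coordinates are finite.
\end{proof}

By Lemma \ref{product} and (d), the restriction of $IC_Y$ to $Y^F$ is $IC_{Y^F}$. We therefore have a restriction map $\IH^*(Y)\to\IH^*(Y^F)$.

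\begin{theorem}\label{restrict}
Let $V$ be as in Section \ref{sec:kl}.
\begin{enumerate}
\item The restriction map $\IH^*(Y)\to\IH^*(X)$ is surjective.
\item For $i\geq 1$, the restriction map $\displaystyle\IH^{2i}(Y)\to\bigoplus_{\crk F<2i}\IH^{2i}(Y^F)$ is injective.
\item For all $i$, we have $\displaystyle\sum_F c_{i-\rk F}(V^F) = \dim\IH^{2i}(Y) = \sum_F c_{\crk F-i}(V^F)$. When $i\geq 1$, only flats with $i\leq\crk F<2i$ contribute to the last sum.
\end{enumerate}
\end{theorem}

\begin{proof}
List the flats as $F_1,\ldots,F_s$ in order of weakly increasing corank, so that $F_s=\emptyset$. Let $U_j := C_{F_1}\cup\cdots\cup C_{F_j}$, with $U_0$ empty. Since $N_F$ is the union of the $C_G$ with $G\supset F$, we have $U_j = N_{F_1}\cup\cdots\cup N_{F_j}$, which is open. For $F=F_j$, excision, Lemma \ref{product} with (d), and (b) give
\begin{equation}\label{local}
\begin{aligned}
\IH^k(U_j,U_{j-1}) &\cong \IH^k(N_F,\, N_F\smallsetminus C_F)\\
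&\cong \IH^k(Y^F,\, Y^F\smallsetminus p_F) \;\cong\; \IH^{2\crk F-k}(X^F)^*,
\end{aligned}
\end{equation}
where the first two isomorphisms are restriction maps. These groups vanish for odd $k$. By induction on $j$, so does $\IH^k(U_j)$, and the long exact sequence of the pair breaks into short exact sequences
\begin{equation}\label{ses}
0\to \IH^k(U_j,U_{j-1})\to\IH^k(U_j)\to\IH^k(U_{j-1})\to 0.
\end{equation}
For $j=s$, this says that
\begin{equation}\label{inj}
\IH^k(Y,Y\smallsetminus\infty)\to\IH^k(Y)\quad\text{is injective,}
\end{equation}
which by (b) is equivalent to statement 1.

Adding up dimensions in \eqref{ses} gives the second equality of statement 3. The first follows on replacing $i$ with $d-i$ and using Poincar\'e duality. If $i\geq 1$ and $c_{\crk F-i}(V^F)\neq 0$, then Theorem \ref{epw} gives $0\leq 2(\crk F-i)<\crk F$, that is, $i\leq \crk F<2i$.

For statement 2, let $\alpha\in\IH^{2i}(Y)$ be nonzero. Take the least $j$ with $\alpha|_{U_j}\neq 0$, and let $F=F_j$. Then $\alpha|_{U_j}$ is the image of a nonzero class $\beta\in\IH^{2i}(U_j,U_{j-1})$. This group has dimension $c_{\crk F-i}(V^F)$, so $\crk F<2i$. By \eqref{local}, $\beta$ restricts to a nonzero class in $\IH^{2i}(Y^F,Y^F\smallsetminus p_F)$, whose image in $\IH^{2i}(Y^F)$ is $\alpha|_{Y^F}$. Applying \eqref{inj} to $V^F$, we conclude that $\alpha|_{Y^F}\neq 0$.
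\end{proof}

We now recall the map $\IH^*(X)\to\IH^*(X^F)$ that defines the module structure in \cite[Section 3]{PY}. Choose $v\in V$ with $v_e\neq 0$ for all $e\in F$. The map $\sigma_v:Y^F\to Y$ given by $y\mapsto v+y$ takes a neighborhood of $p_F$ into $X$. A class on $X$ thus pulls back to a germ at $p_F$, which by (a) is an element of $\IH^*(X^F)$.

\begin{lemma}\label{square}
For every $\alpha\in\IH^*(Y)$, this map takes $\alpha|_X$ to $(\alpha|_{Y^F})|_{X^F}$.
\end{lemma}

\begin{proof}
It takes $\alpha|_X$ to the germ of $\sigma_v^*\alpha$ at $p_F$. Since $\sigma_v$ is the inclusion of $Y^F$ followed by a translation, (c) gives $\sigma_v^*\alpha = \alpha|_{Y^F}$.
\end{proof}

By Theorem \ref{restrict}(1), the lemma determines the map. In particular, these maps do not depend on $v$, and they inherit compatibility with composition from the restriction maps of Schubert varieties.

\begin{remark}
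The odd vanishing in Theorem \ref{epw} can itself be recovered from this argument and general facts about weights. The contracting action makes $\IH^k(X^F)$ pure of weight $k$ \cite{Springer}. The groups in \eqref{local} are then pure of weight $k$, which is enough to make \eqref{ses} exact. Poincar\'e duality now gives
$$\sum_F\dim\IH^{k-2\rk F}(X^F) = \sum_F\dim\IH^{2\crk F-k}(X^F).$$
For odd $k$, induction on $d$ removes every term with $F\neq\emptyset$, leaving $\dim\IH^k(X)=\dim\IH^{2d-k}(X)$. One of these two degrees is at least $d$, so both sides vanish by (a) and the support condition on $IC_Y$. See \cite{KLS} for arguments of this type.
\end{remark}

\section{FS-modules and {\boldmath$\FSop$}-modules}
We follow the terminology of \cite{SS,PY}. An {\bf FS-module} is a functor from the category of nonempty finite sets and surjections to complex vector spaces, and an {\bf {\boldmath$\FSop$}-module} is a contravariant one. Linear duality takes each kind to the other. We abbreviate $N([n])$ to $N(n)$.

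Let $P_m$ be the $\FSop$-module for which $P_m(E)$ has a basis indexed by the surjections $E\to[m]$. An $\FSop$-module is {\bf finitely generated in degrees {\boldmath$\leq \ell$}} if it is a quotient of a finite direct sum of modules $P_m$ with $m\leq\ell$. A subquotient of such a module is called {\bf {\boldmath$\ell$}-small}. Since $\dim P_m(n)\leq m^n$, an $\ell$-small module $N$ has $\dim N(n)=O(\ell^n)$. We write
$$r_\ell(N) := \lim_{n\to\infty}\frac{\dim N(n)}{\ell^n}$$
when this limit exists.

\section{The main theorem}\label{sec:main}
For a nonempty finite set $E$, let $\cI_E$ be the set of ordered pairs of distinct elements of $E$. Let $V_E\subset\C^{\cI_E}$ consist of the vectors $(z_a-z_b)_{(a,b)}$ with $z\in\C^E$; this realizes the braid matroid. Put $Y_E := Y(V_E)$ and $X_E := X(V_E)$, and let
$$Z_i(E) := \IH^{2i}(Y_E),\qquad D_i(E) := \IH^{2i}(X_E).$$
As a representation of $S_n$, the space $D_i(n)$ is the $i^\text{th}$ equivariant Kazhdan-Lusztig coefficient of the braid matroid \cite[Corollary 2.12]{GPY}. We denote its dimension by $c_i(n)$.

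The flats of $V_E$ correspond to the partitions of $E$, and a partition with $m$ blocks has corank $m-1$. A surjection $f:E\to E'$ gives a map
$$Y_{E'}\to Y_E,\qquad y\mapsto \big(y_{f(a)f(b)}\big)_{(a,b)},$$
where we set $y_{cc}:=0$. If $F$ is the flat given by the fibers of $f$, this map identifies $Y_{E'}$ with $Y_E^F$ and $X_{E'}$ with $X_E^F$. These maps respect composition, so $Z_i$ is an FS-module. By Theorem \ref{restrict}(1) and Lemma \ref{square}, the spaces $D_i(E)$ with the maps defined in \cite{PY} form a quotient FS-module of $Z_i$.

The next theorem contains \cite[Theorem 6.1]{PY}, with the trivial filtration.

\begin{theorem}\label{main}
Let $i\geq 1$. The $\FSop$-module $Z_i^*$ is finitely generated in degrees $\leq 2i$, and its submodule $D_i^*$ is therefore $2i$-small. Furthermore,
$$r_{2i}(D_i^*) = \frac{\dim D_{i-1}(2i)}{(2i)!}.$$
\end{theorem}

\begin{proof}
Every flat of corank less than $2i$ comes from a surjection $E\to[m]$ with $m\leq 2i$. Theorem \ref{restrict}(2) thus says that
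$$Z_i(E)\to\bigoplus_{m\leq 2i}\;\bigoplus_{f:E\twoheadrightarrow[m]} Z_i(m)$$
is injective. Dually, the map of $\FSop$-modules $\bigoplus_{m\leq 2i}P_m\otimes Z_i(m)^*\to Z_i^*$ that sends $f\otimes\xi$ to $f^*\xi$ is surjective. This proves the first statement.

Let $S(n,m)$ be the number of partitions of $[n]$ into $m$ blocks. Isolating the term $F=\emptyset$ on the left side of Theorem \ref{restrict}(3), we get
\begin{equation}\label{rec}
c_i(n) = \sum_{m=i+1}^{2i}S(n,m)\,c_{m-1-i}(m)\;-\;\sum_{j=1}^{i}S(n,n-j)\,c_{i-j}(n-j),
\end{equation}
where terms with $j\geq n$ are zero. Since $S(n,m)/m^n\to 1/m!$, the first sum divided by $(2i)^n$ tends to $c_{i-1}(2i)/(2i)!$. In the second sum, $S(n,n-j)\leq n^{2j}$, because a flat of rank $j$ is spanned by $j$ pairs. We also have $c_{i-j}(n-j)=O((2i-1)^n)$, because $D_{i-j}^*$ is $2(i-j)$-small for $j<i$ and $c_0=1$. The second sum divided by $(2i)^n$ therefore tends to zero.
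\end{proof}

Submodules of finitely generated $\FSop$-modules are finitely generated \cite[Corollary 8.1.3]{SS}, so $D_i^*$ is finitely generated. The remaining applications in \cite[Corollary 6.2]{PY} can be obtained without this result. For a partition $\la$, let $S^\la$ be the Specht module, and for $n\geq|\la|+\la_1$, let $\la(n) := (n-|\la|,\la_1,\la_2,\ldots)$.

\begin{corollary}\label{cor}
Let $i\geq 1$.
\begin{enumerate}
\item If $S^\la$ occurs in $D_i(n)$, then $\la$ has at most $2i$ rows.
\item For fixed $\la$, the multiplicity of $S^{\la(n)}$ in $D_i(n)$ is $O(n^{2i-1})$.
\item There are polynomials $q_1,\ldots,q_{2i}$ such that $c_i(n)=\sum_{k=1}^{2i}q_k(n)k^n$ for all $n\geq 1$, and $q_{2i}$ is the constant $r_{2i}(D_i^*)$.
\end{enumerate}
In particular, $\sum_{n\geq 1} c_i(n)u^n$ is rational, with poles among $1,1/2,\ldots,1/(2i)$ and at most a simple pole at $1/(2i)$. Likewise, $\sum_{n\geq 1} c_i(n)u^n/n! = \sum_{k=0}^{2i}p_k(u)e^{ku}$ for polynomials $p_k$ with $p_{2i}=r_{2i}(D_i^*)$.
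\end{corollary}

\begin{proof}
For statements 1 and 2 we use the argument of \cite[Section 4]{PY}, which is credited there to Sam. Representations of $S_n$ are self-dual, so by Theorem \ref{main} it suffices to treat $P_m(n)\subset(\C^{2i})^{\otimes n}$ for $m\leq 2i$. By Schur-Weyl duality, the multiplicity of $S^\mu$ in this tensor power is zero if $\mu$ has more than $2i$ rows. Otherwise it is given by Weyl's dimension formula for $\operatorname{GL}_{2i}$, in which $2i-1$ linear factors involve the first row.

Statement 3 follows from \eqref{rec} by induction on $i$, starting from $c_0=1$. Indeed, $S(n,m)$ is a linear combination of $1^n,\ldots,m^n$ for $n\geq 1$. For $j\geq 1$, counting the elements that lie in non-singleton blocks writes $S(n,n-j)$ as a linear combination of $\binom{n}{j+1},\ldots,\binom{n}{2j}$, a polynomial that vanishes for $1\leq n\leq j$. Only the term $m=2i$ of \eqref{rec} involves $(2i)^n$.
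\end{proof}

\begin{remark}
Ferroni and Larson \cite{FL} proved the conjecture of \cite{EPW} that $c_{i-1}(2i)=(2i-3)!!\,(2i-1)^{i-2}$. Hence $r_{2i}(D_i^*)>0$, and $D_i^*$ is not $(2i-1)$-small. Nor is $D_i^*$ itself generated in degrees $\leq 2i$, since $D_i(m)=0$ for $m\leq 2i+1$.
\end{remark}

\section{Examples}
\begin{example}
Let $i=1$. We have $Y_{[2]}\cong\C P^1$, so parts 2 and 3 of Theorem \ref{restrict} identify $Z_1(n)$ with the space of functions on partitions of $[n]$ into two blocks. Pulling back the class of a point along the coordinate $y_{ab}$ gives the indicator function of the partitions that separate $a$ from $b$. This class vanishes on $X_{[n]}$, where $y_{ab}$ omits the value $0$. These $\binom n2$ functions are linearly independent, as one sees by writing them as $(1-x_ax_b)/2$ for $x\in\{\pm1\}^n$. Since \eqref{rec} reads $c_1(n)=2^{n-1}-1-\binom n2$, the space $D_1(n)$ is the quotient of $Z_1(n)$ by their span.
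\end{example}

\begin{example}
Let $i=2$. Since $c_0(3)=c_1(4)=1$, Equation \eqref{rec} becomes
$$c_2(n) = S(n,3)+S(n,4)-\binom n2 c_1(n-1)-S(n,n-2).$$
This gives $c_2(6)=15$, $c_2(7)=175$, and $r_4(D_2^*)=1/24$.
\end{example}

\section{The relative case}
The same proof gives the relative theorem of \cite[Section 8]{PY}, again with no filtration. For a connected graph $G$, let $V_G$ be the space of vectors $(z_a-z_b)$ indexed by the oriented edges of $G$. Its flats are the partitions of the vertex set into connected blocks. For such a flat $F$, the varieties $Y^F$ and $X^F$ are those of the simple graph obtained by contracting each block.

Fix a finite graph $\Gamma$ with vertex set $A$, and let $\Gamma(E)$ be the join of $\Gamma$ with the complete graph on $E$. A surjection $f:E\to E'$ determines a flat $F_f$ of $V_{\Gamma(E)}$, whose blocks are the fibers of $f$ and the singletons in $A$. The corresponding contraction is $\Gamma(E')$. As in Section \ref{sec:main}, we obtain an FS-module $Z_i^\Gamma(E) := \IH^{2i}(Y(V_{\Gamma(E)}))$ and a quotient module $D_i^\Gamma(E) := \IH^{2i}(X(V_{\Gamma(E)}))$.

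\begin{theorem}
Let $i\geq 1$. The $\FSop$-module $(Z_i^\Gamma)^*$ is finitely generated in degrees $\leq 2i$, and so $(D_i^\Gamma)^*$ is $2i$-small. Furthermore, $r_{2i}\big((D_i^\Gamma)^*\big)=(2i)^{|A|}\,r_{2i}(D_i^*)$.
\end{theorem}

\begin{proof}
A flat $F$ of corank less than $2i$ cuts $E$ into the fibers of a surjection $f:E\to[m]$ with $m\leq 2i$. Since $F_f\subset F$, restriction to $Y^F$ factors through $Z_i^\Gamma(m)$. The first statement now follows from Theorem \ref{restrict}(2), as before.

Next, apply Theorem \ref{restrict}(3) to $\Gamma([n])$. On the right side, there are $(2i)^{|A|}S(n,2i)$ partitions into $2i$ blocks that all meet $[n]$. Each is a flat with complete contraction, and contributes $c_{i-1}(2i)$. Every other contributing flat cuts $[n]$ into fewer than $2i$ pieces, so there are $O((2i-1)^n)$ of them. Their contributions are bounded, as there are finitely many simple graphs on at most $2i$ vertices.

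For fixed $j\geq 1$, the same count gives $c_j(V_G)\leq\dim\IH^{2j}(Y(V_G))=O((2j)^n)$, uniformly over connected graphs $G$ with at most $n+|A|$ vertices. The number of flats of rank at most $i$ is bounded by a polynomial in $n$, so the left side is $\dim D_i^\Gamma(n)+o((2i)^n)$. Dividing both sides by $(2i)^n$ gives the limit.
\end{proof}

\begin{thebibliography}{BHMPW26}

\bibitem[AB16]{AB}
F.~Ardila and A.~Boocher, \emph{The closure of a linear space in a product of lines}, J. Algebraic Combin. \textbf{43} (2016), 199--235.

\bibitem[BHMPW20]{SHT}
T.~Braden, J.~Huh, J.~Matherne, N.~Proudfoot, and B.~Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem[BHMPW26]{parity}
T.~Braden, J.~Huh, J.~Matherne, N.~Proudfoot, and B.~Wang, \emph{The parity module of a matroid}, arXiv:2610.20234.

\bibitem[EPW16]{EPW}
B.~Elias, N.~Proudfoot, and M.~Wakefield, \emph{The Kazhdan-Lusztig polynomial of a matroid}, Adv. Math. \textbf{299} (2016), 36--70.

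\bibitem[FL24]{FL}
L.~Ferroni and M.~Larson, \emph{Kazhdan-Lusztig polynomials of braid matroids}, Commun. Am. Math. Soc. \textbf{4} (2024); arXiv:2303.02253.

\bibitem[GPY17]{GPY}
K.~Gedeon, N.~Proudfoot, and B.~Young, \emph{The equivariant Kazhdan-Lusztig polynomial of a matroid}, J. Combin. Theory Ser. A \textbf{150} (2017), 267--294.

\bibitem[GM83]{GM}
M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem[JMW14]{JMW}
D.~Juteau, C.~Mautner, and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

\bibitem[Pro18]{KLS}
N.~Proudfoot, \emph{The algebraic geometry of Kazhdan-Lusztig-Stanley polynomials}, EMS Surv. Math. Sci. \textbf{5} (2018), 99--127.

\bibitem[Pro20]{typeB}
N.~Proudfoot, \emph{A type B analogue of the category of finite sets with surjections}, arXiv:2011.01313.

\bibitem[PR19a]{PR1}
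N.~Proudfoot and E.~Ramos, \emph{Functorial invariants of trees and their cones}, arXiv:1903.10592.

\bibitem[PR19b]{PR2}
N.~Proudfoot and E.~Ramos, \emph{The contraction category of graphs}, arXiv:1907.11234.

\bibitem[PXY18]{PXY}
N.~Proudfoot, Y.~Xu, and B.~Young, \emph{The $Z$-polynomial of a matroid}, Electron. J. Combin. \textbf{25} (2018); arXiv:1706.05575.

\bibitem[PY17]{PY}
N.~Proudfoot and B.~Young, \emph{Configuration spaces, $\FSop$-modules, and Kazhdan-Lusztig polynomials of braid matroids}, New York J. Math. \textbf{23} (2017), 813--832; corrected version, arXiv:1704.04510.

\bibitem[SS17]{SS}
S.~Sam and A.~Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. \textbf{30} (2017), 159--203.

\bibitem[Spr84]{Springer}
T.~A.~Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 271--282.

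\bibitem[Tos21]{Tos}
P.~Tosteson, \emph{Categorifications of rational Hilbert series and characters of $\FSop$ modules}, arXiv:2105.01711.

\end{thebibliography}

\end{document}
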